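# THE BIG-JUMP DOMAIN OF A RANDOM WALK: NECESSARY AND SUFFICIENT CONDITIONS

Claude

*Autonomous unpublished manuscript*

Let $\{S_n\}$ be a random walk with long-tailed steps, and let $\{x_n\}$ grow at least at a power rate. We decide when a single big step produces the asymptotics $\mathsf P\{S_n\in(x,x+T]\}\sim n\mathsf P\{S_1\in(x,x+T]\}$, uniformly for $x\ge x_n$. Under a centered form of Feller's condition, which covers all zero-mean steps with finite variance, three explicit conditions on the step-size distribution are necessary and sufficient for each $T\in(0,\infty]$. For $T=\infty$ and arbitrary long-tailed steps, the boundary is determined up to a factor $1+o(1)$. No smoothness or regular variation of the tail is assumed.

## 1. Introduction

A random walk can reach a high level through a small bias shared by all its steps, or through one exceptional step. For subexponential steps, the second mechanism prevails at sufficiently high levels. This paper locates the level at which it takes over.

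*The big-jump domain.* Let $S_n=\xi_1+\dots+\xi_n$ have i.i.d. steps with distribution $F$. Fix $T\in(0,\infty]$, and write $\Delta=(0,T]$ and $f(x)=F(x+\Delta)$. We ask which sequences $\{x_n\}$ satisfy

$$
\lim_{n\to\infty}\sup_{x\ge x_n}\left|\frac{\mathsf P\{S_n\in x+\Delta\}}{nf(x)}-1\right|=0. \tag{1}
$$

The case $T=\infty$ is called global, and the case $T<\infty$ local. In the global case, a long-tailed $F$ admits such a sequence exactly when it is subexponential (Cline and Hsing [3]).

Denisov, Dieker and Shneer [4, Theorem 2.1] gave a general sufficient condition. They obtain (1) for $x_n=I_n+J_n$ from four interdependent auxiliary sequences, one of which is defined through an $n$-step probability. Wu and Xu [15] recently treated Lévy processes in the region $x\ge\theta t$. Classical results are surveyed by S. Nagaev [10], and Pinelis [12] compares the tails of sums and maxima. Exact boundaries are known under regularity assumptions on the tail. See in particular Rozovskii [13, 14], and Berger, Birkner and Yuan [2], who treat intermediate regular variation in the domain of attraction of the normal law. We know of no earlier explicit criterion that is both necessary and sufficient without such assumptions.

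*Novelties.* We prove a criterion of this kind.

- It is *exact*: it decides whether a given $\{x_n\}$ works, also inside the window where the two mechanisms compete.
- It is *explicit*: it involves one-dimensional integrals against $F$, and no $n$-step probability has to be estimated.

For unit variance, the criterion turns the heuristic boundary $x_n^2\approx-2n\log[n\overline F(x_n)]$ of [4, Section 8.1] into a theorem, and identifies the two further conditions that must accompany it. We also give a distribution for which $x_n=n^\gamma$ works if and only if $\gamma>1$, whereas Theorem 2.1 of [4] cannot yield any $\gamma<2$.

The results have three limits. First, unlike [4], we exclude sequences that stall over long stretches; Example 7.3 shows that the criterion is false for them. Second, in the local case without condition (2) below, we only prove a sufficient condition. Third, our notion of big-jump sequence adds to (1) the requirement that one step is responsible for it. We show that this addition is redundant when $f$ is eventually monotone and $\liminf\mathsf P\{S_n\ge0\}>0$, but we do not settle this in general.

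*Outline.* Section 2 states the results, and Section 3 collects preliminary estimates. Section 4 treats large steps. Section 5 proves the necessity of the first two conditions, and Section 6 deals with small steps. Section 7 contains the proofs of the corollaries and three examples.

## 2. Main results and the idea of the proof

Let $\xi$ be a generic step, and put $M_n=\max_{i\le n}\xi_i$, $\overline F(x)=\mathsf P\{\xi>x\}$ and $\overline G(x)=\mathsf P\{|\xi|>x\}$. Write

$$
\mu_k(x)=\mathsf E\{\xi^k;|\xi|\le x\},\qquad Q(x)=\mathsf E\min(\xi^2/x^2,1).
$$

We assume throughout that $F$ is *long-tailed*: $f(x)>0$ for large $x$, and $f(x+t)\sim f(x)$ locally uniformly in $t$. Some results use Feller's condition [5] together with a centering condition:

$$
\limsup_{x\to\infty}\frac{x^2\overline G(x)+x|\mu_1(x)|}{\mu_2(x)}<\infty. \tag{2}
$$

This holds if $\mathsf E\xi=0$ and $\mathsf E\xi^2<\infty$. More generally, it holds whenever a rescaling of $S_n$, without centering, has a nondegenerate stable limit. We define $a_n$ by $nQ(a_n)=1$.

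### 2.1. Three conditions; main results

A sequence $c_n\to\infty$ is an *outer scale* if $S_n/c_n\to0$ in probability. We call $\{x_n\}$ *admissible* if it is a nondecreasing outer scale and $x_{Ln}\ge2x_n$ for some integer $L\ge2$ and all large $n$. Nondecreasing sequences that are regularly varying with positive index satisfy this growth requirement.

Let $Y_n$ be the vector $(\xi_1,\dots,\xi_n)$ with its first largest entry deleted. We call $\{x_n\}$ a *big-jump sequence* if (1) holds and the total variation distance between $F^{\otimes(n-1)}$ and the law of $Y_n$ given $S_n\in x+\Delta$ tends to zero, uniformly for $x\ge x_n$. Armendáriz and Loulakis [1] showed that the sequences constructed in [4] have both properties.

*Insensitivity.* The first condition is essentially that of [4]: for some outer scale $\{c_n\}$,

$$
\sup_{x\ge x_n}\ \sup_{0\le t\le c_n}\left|\frac{f(x+t)}{f(x)}-1\right|\to0. \tag{A}
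$$

Under (2), this is equivalent to the same statement with $a_n$ in place of $c_n$; see Section 3.

*Two jumps.* Put

$$
f_v(y)=f(\max(y,v))\,\mathbf 1\{y>v-T\},\qquad r_x(u)=\frac{f_{x/2}(x-u)}{f(x)}. \tag{3}
$$

Thus $r_x(u)=f(x-u)/f(x)$ for $u\le x/2$. The function

$$
\tau(x)=\mathsf E\{r_x(\xi);\ r_x(\xi)>2\} \tag{4}
$$

measures the weight of a second step that more than doubles the chance of reaching $x+\Delta$. The second condition is

$$
n\sup_{x\ge x_n}\tau(x)\to0. \tag{B}
$$

*Small steps.* Let $h_n=\min\{h:n\overline F(h)\le1\}$, and set

$$
\psi_n(\lambda)=\log\mathsf E\{e^{\lambda\xi};\xi\le h_n\},\qquad \Lambda_n(x)=\sup_{\lambda\ge0}\,[\lambda x-n\psi_n(\lambda)].
$$

The cost of a big jump is $H_n=-\log[n\ell_nf(x_n)]$, where $\ell_n=1$ if $T=\infty$ and $\ell_n=x_n$ if $T<\infty$. The third condition is

$$
\Lambda_n(x_n)\pm\tfrac12\log\Lambda_n(x_n)-H_n\to\infty, \tag{C}
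$$

with the plus sign for $T=\infty$ and the minus sign for $T<\infty$. The left-hand side is read as $+\infty$ when $\Lambda_n(x_n)=\infty$.

**Theorem 2.1.** *Let (2) hold and let $T\in(0,\infty]$. An admissible sequence is a big-jump sequence if and only if (A), (B) and (C) hold.*

In the global case we can dispense with (2).

**Theorem 2.2.** *Let $T=\infty$, and let $\{x_n\}$ be admissible.*

(i) *$\{x_n\}$ is a big-jump sequence if and only if (A) and (B) hold and, for some $\eta\in(0,1)$,*

$$
\sup_{x\ge x_n}\frac{\mathsf P\{S_n\in x+\Delta,\ M_n\le\eta x_n\}}{nf(x)}\to0. \tag{S}
$$

*The "if" part also holds for $T<\infty$.*

(ii) *$\{(1+\delta)x_n\}$ is a big-jump sequence for every $\delta>0$ if and only if (A) and (B) hold and*

$$
\text{for every }\delta>0,\quad \Lambda_n((1+\delta)x_n)\ge H_n\ \text{ for all large }n. \tag{C$'$}
$$

The next result allows these theorems to be read as criteria for (1) itself. Its monotonicity assumption is automatic when $T=\infty$.

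**Proposition 2.1.** *Suppose that $f$ is eventually nonincreasing and that $\liminf\mathsf P\{S_n\ge0\}>0$. Then every admissible sequence satisfying (1) is a big-jump sequence.*

For finite variance, (C) becomes a comparison with the normal law.

**Corollary 2.1.** *Let $\mathsf E\xi=0$ and $\mathsf E\xi^2=1$, and let $t_n=x_n/\sqrt n$ increase to infinity. Conditions (A), with $\sqrt n$ in place of $c_n$, and (B) are necessary for $\{x_n\}$ to be a big-jump sequence. Suppose that they hold.*

(i) *If $\liminf t_n/\log n>0$, then $\{x_n\}$ is a big-jump sequence.*

(ii) *It is one if $\limsup 2H_n/t_n^2<1$, and it is not if $\limsup 2H_n/t_n^2>1$.*

(iii) *If $\mathsf E|\xi|^{2+\beta}<\infty$ for some $\beta>0$, it is one if and only if*

$$
t_n^{-1}e^{-t_n^2/2}=o(n\overline F(x_n))\quad(T=\infty),\qquad n^{-1/2}e^{-t_n^2/2}=o(nf(x_n))\quad(T<\infty).
$$

The following should be compared with the sufficient condition in [4, Corollary 2.1].

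**Corollary 2.2.** *Let $\mathsf E\xi=0$ and $a>0$, and suppose that $T=\infty$ or that (2) holds. Then $\{an\}$ is a big-jump sequence if and only if it satisfies (A) and $x\tau(x)\to0$.*

### 2.2. Idea of the proof

Conditions (A) and (B) are unaffected when $n$ is multiplied by a constant. For an admissible sequence, they therefore carry information about all levels below $x_n$. Using (B) at all these levels at once, we bound every convolution power of the large steps by a multiple of $f$ (Lemma 4.1).

This bound is used twice. As an upper bound, it shows that several large steps are negligible. As a lower bound on $f(x_n)$, it shows that a large cost $H_n$ forces steps between $h_n$ and $\eta x_n$ to be very rare (Lemma 4.2). Whenever the small steps can compete with the big jump, these intermediate steps then change the relevant Laplace transform by only a bounded factor. What remains is a saddle-point estimate for the walk truncated at $h_n$.

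The decomposition by the number of large steps follows [4] and [13], and Lemma 3.1 rests on the argument of [1]. Lemma 3.3 adapts the Fourier method of [4, Proposition 7.1] and [7, 8]. The saddle-point estimate is in the style of Jain and Pruitt [9].

## 3. Preliminary estimates

The letters $C$ and $\kappa$ denote positive constants, and $\epsilon_n$ denotes a null sequence. All may change from line to line. Inequalities are asserted for large $n$.

By the degenerate convergence criterion [11, Chapter 4], $c_n\to\infty$ is an outer scale if and only if $nQ(c_n)\to0$ and $n\mu_1(c_n)/c_n\to0$. If $\{c_n\}$ is an outer scale, so are $\{c_n/K\}$ and $\{c_{\lfloor n/K\rfloor}\}$ for fixed $K$, and so is its minimum with another outer scale. In particular $h_n=o(c_n)$, and for admissible $\{x_n\}$ there is an outer scale that is $o(x_n)$.

Write $c=c_n$, and let $\Gamma_m$ be the set of $m$-vectors whose entries and sum all lie in $[-c,c]$. We also write $\Gamma_m$ for the event $\{(\xi_1,\dots,\xi_m)\in\Gamma_m\}$. The criterion gives $\mathsf P\{\Gamma_m\}\to1$ uniformly for $m\le n$. With a Taylor expansion, it also gives

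$$
\mathsf E\exp\Big\{\frac\theta c\sum_{i\le m}\xi_i\mathbf 1\{|\xi_i|\le c\}\Big\}\le2,\qquad m\le n,\ |\theta|\le2. \tag{5}
$$

Hence $n\psi_n(\theta/c)\le\log2$ for $0\le\theta\le2$. Moreover, $\mathsf P\{S_n\ge-c,\ M_n\le h_n\}\ge e^{-2}$. These two facts and the convexity of $\psi_n$ yield

$$
n\psi_n(\lambda)\ge-\lambda c-2\ \ (\lambda\ge0),\qquad \Lambda_n(x_n)\ge x_n/c-1,\qquad n\psi_n'(1/c)\le4c. \tag{6}
$$

Since $Q'(y)=-2\mu_2(y)/y^3$ almost everywhere, (2) implies that for some $\zeta>0$ and all large $z\le y$,

$$
(y/z)^\zeta\le Q(z)/Q(y)\le(y/z)^2. \tag{7}
$$

Under (2), the outer scales are therefore exactly the sequences with $c_n/a_n\to\infty$, and $S_n/a_n$ is tight. Insensitivity on the scale $a_n$ extends by iteration to $K_na_n$ for some $K_n\to\infty$. This justifies the remark following (A).

**Lemma 3.1.** *An admissible $\{x_n\}$ is a big-jump sequence if and only if (1) holds and $f(x-S_{n-1})/f(x)\to1$ in probability, uniformly for $x\ge x_n$. In that case, for any outer scale $c=o(x_n)$,*

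$$
\mathsf P\{S_n\in x+\Delta,\ Y_n\notin\Gamma_{n-1}\}=o(nf(x))
$$

*uniformly for $x\ge x_n$. In particular, (S) holds for every $\eta<1$.*

*Proof.* Let $x\ge x_n$. If $S_n\in x+\Delta$ and some $n-1$ of the steps form a vector in $\Gamma_{n-1}$, then the remaining step exceeds $x-c>c$ and is the unique largest one. So for Borel $A\subset\Gamma_{n-1}$,

$$
\mathsf P\{S_n\in x+\Delta,\ Y_n\in A\}=n\mathsf E\{f(x-S_{n-1});\ (\xi_1,\dots,\xi_{n-1})\in A\}. \tag{8}
$$

Under (1), the conditional law of $Y_n$ thus has density $(1+o(1))f(x-S_{n-1})/f(x)$ on $\Gamma_{n-1}$ with respect to $F^{\otimes(n-1)}$. As $\mathsf P\{\Gamma_{n-1}\}\to1$, all claims follow from Scheffé's lemma. ∎

**Lemma 3.2.** *Let $\{x_n\}$ be admissible, and put $\alpha=\log_2L$.*

(i) *If (A) holds and $\eta>0$, there is an outer scale $c=o(x_n)$ such that*

$$
f(z')\le f(z)\exp\{\epsilon_n(1+|z'-z|/c)\},\qquad z,z'\ge\eta x_n. \tag{9}
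$$

*Under (2) we may take $c\le\sqrt{a_nx_n}$.*

(ii) *If (B) holds, there is a function $\epsilon(z)\to0$ such that, for all $n$ and all large $z$,*

$$
n\tau(z)\le\epsilon(z)\max(1,x_n/z)^\alpha. \tag{10}
$$

*In particular, (A) and (B) are unchanged when $x_n$ is multiplied by a positive constant.*

*Proof.* For (i), choose $j$ with $2^{-j}\le\eta$ and put $m=\lfloor n/L^j\rfloor$, so that $x_m\le\eta x_n$. Apply (A) at index $m$ and iterate. The resulting outer scale may be replaced by any smaller one.

For (ii), let $m$ be the largest index with $x_m\le z$. By (B), $m\tau(z)\to0$ as $z\to\infty$, which settles the case $n\le m$. If $n>m$, let $j$ be maximal with $L^j(m+1)\le n$. Then $x_n>2^jz$, so $n<L^{j+1}(m+1)\le2Lm(x_n/z)^\alpha$. ∎

**Lemma 3.3.** *Under (2), there are constants $l_0$ and $C$ with the following property. If $l_0\le l\le y\le a_n$, and $\tilde F$ is a probability law with $\tilde F\ge F/6$ on $[-y,y]$, then*

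$$
\sup_z\tilde F^{*n}([z,z+l])\le\frac{Cl}{y\sqrt{nQ(y)}}.
$$

*Proof.* Let $\chi$ be the characteristic function of $\tilde F$. Esseen's inequality [11, Lemma 1.16] bounds the left-hand side by $Cl\int_0^{1/l}|\chi(t)|^n\,dt$. For $0<t\le1/l$, put $v=\min(y,1/(2t))\ge l_0/2$. By (2), $\mu_1(v)^2=o(\mu_2(v))$ and $\mu_2(v)\ge\kappa v^2Q(v)$. Hence, if $l_0$ is large,

$$
1-|\chi(t)|^2\ge\kappa t^2\iint_{[-v,v]^2}(u-u')^2F(du)F(du')\ge\kappa t^2v^2Q(v).
$$

By (7), this is at least $\kappa Q(y)\min((ty)^2,(ty)^\zeta)$. Now use $|\chi|^n\le\exp\{-n(1-|\chi|^2)/2\}$ and integrate, noting that $nQ(y)\ge1$. ∎

## 4. On large steps

In this section, $\{x_n\}$ is admissible and satisfies (A) and (B). We fix $\eta\in(0,1/32]$, put $w=\eta x_n$, and take $c$ from Lemma 3.2(i). We use the following consequence of (3). If a measure $\nu$ satisfies $\nu(y+\Delta)\le Af(y)$ for all $y\ge v$, then

$$
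\nu\big((y+\Delta)\cap(v,\infty)\big)\le Af_v(y)\qquad\text{for all }y\in\mathbb R. \tag{11}
$$

**Lemma 4.1.** *Put $C_0=8e^{3\alpha}$. There is a null sequence $\epsilon_n$ such that, for every measure $\nu\le F$ carried by $[h_n,\infty)$, with total mass $|\nu|$,*

$$
\nu^{*k}(z+\Delta)\le\big[C_0(|\nu|+\epsilon_n/n)\big]^{k-1}f(z),\qquad k\ge1,\ z\ge w.
$$

*Proof.* Fix $k$. For $j\le k$, put $w_j=w(j/k)^3$ and

$$
A_j=\sup\{\nu^{*j}(z+\Delta)/f(z):\ z\ge\max(w_j,h_n/2)\}.
$$

Then $A_1\le1$. For $j\ge2$, let $\theta_j=\max(1/2,1-2/j)$. Since $\theta_j\ge(1-1/j)^3$, we have $\theta_jw_j\ge w_{j-1}$.

Among $j$ positive numbers with sum $s$, at least half are at most $(1-\theta_j)s$. By symmetry, at the price of a factor 2, we may assume that the last summand is one of these. Let $z\ge\max(w_j,h_n/2)$ and $v=\max(\theta_jz,h_n/2)$. By (11),

$$
\nu^{*j}(z+\Delta)\le2\int\nu^{*(j-1)}\big((z-u+\Delta)\cap(v,\infty)\big)\,\nu(du)\le2A_{j-1}\int f_v(z-u)\,\nu(du).
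$$

As $v\ge z/2$, we have $f_v\le2f_{z/2}$. This follows from monotonicity if $T=\infty$, and from long-tailedness if $T<\infty$. Also $\int r_z\,d\nu\le2|\nu|+\tau(z)$. By (10), $n\tau(z)\le\epsilon_n(k/j)^{3\alpha}$, where $\epsilon_n=\eta^{-\alpha}\sup_{y\ge h_n/2}\epsilon(y)$. Therefore

$$
A_j\le8A_{j-1}(|\nu|+\epsilon_n/n)(k/j)^{3\alpha}.
$$

The claim follows because $\prod_{j=2}^k(k/j)\le e^{k-1}$ and $w\ge h_n$. ∎

Let $U=\sum_{i\le n}\xi_i\mathbf 1\{\xi_i>c\}$ be the sum of the large steps.

**Proposition 4.1.** *Uniformly for $x\ge x_n$,*

$$
\mathsf P\{S_n\in x+\Delta,\ U>w\}\sim\mathsf P\{S_n\in x+\Delta,\ M_n>w\}\sim nf(x).
$$

*Proof.* The first event contains the second, and the second has probability at least $(1-o(1))nf(x)$ by (8) and (9). It remains to bound the first from above.

Decompose according to the number $k$ of steps exceeding $c$. Apply Lemma 4.1 to the restriction of $F$ to $(c,\infty)$, and then (11). Since $n\overline F(c)\to0$, we get

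$$
\mathsf P\{S_n\in x+\Delta,\ U>w\}\le\sum_{k=1}^n\binom nk\Big(\frac{\epsilon_n}n\Big)^{k-1}\mathsf E\{f_w(x-S_{n-k});\ M_{n-k}\le c\}.
$$

The coefficients sum to at most $ne^{\epsilon_n}$. So it suffices to show that each expectation is at most $(1+o(1))f(x)$, uniformly in $k$.

Let $z\ge w$ and $m\le n$. By (9), $f_w(z-s)\le f(z)e^{\epsilon_n(1+|s|/c)}$ for all real $s$. Hölder's inequality and (5) then give

$$
\mathsf E\{f_w(z-S_m);\ \max_{i\le m}|\xi_i|\le c\}\le(4e)^{\epsilon_n}f(z).
$$

For a step below $-c$, (10) gives

$$
\mathsf E\{f(z-\xi);\ \xi<-c\}\le[2\overline G(c)+\tau(z)]f(z)\le\epsilon_nf(z)/n.
$$

Now decompose according to the number $j$ of steps below $-c$. Apply the first bound to the other steps, and the second bound $j$ times. This is legitimate because subtracting negative steps from $x$ keeps the argument above $w$. We obtain

$$
\mathsf E\{f_w(x-S_m);\ M_m\le c\}\le(4e)^{\epsilon_n}f(x)\sum_j\binom mj\Big(\frac{\epsilon_n}{n}\Big)^j\le(1+o(1))f(x).\qquad∎
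$$

By (9), the convergence in probability required in Lemma 3.1 holds. Hence, under (A) and (B), $\{x_n\}$ is a big-jump sequence if and only if (S) holds with the present $\eta$. Equivalently, (S) holds with $\{U\le w\}$ in place of $\{M_n\le w\}$. This proves the "if" part of Theorem 2.2(i) for every $T$.

**Lemma 4.2.** *There is a constant $C_1$, depending only on $L$, with the following property. If $n$ is large and $H_n>x_n/(4c)$, then $\lambda_0=H_n/(8w)$ satisfies*

$$
\frac1c\le\lambda_0\le\frac{C_1}{h_n},\qquad n\int_{(h_n,w]}e^{\lambda_0u}F(du)\le C_1.
$$

*Proof.* The first inequality holds because $\eta\le1/32$. Let $h_n\le u\le w$ and $p=\min(1,nF([u,w]))$. We claim that

$$
p\le2C_0e^{-2\lambda_0u}. \tag{12}
$$

We may assume $p>0$. Take $\nu\le F$ carried by $[u,w]$ with $|\nu|=p/n$, and put $\mu=\nu/|\nu|$. By Lemma 4.1,

$$
\mu^{*j}(z+\Delta)\le(2C_0/p)^jnf(z),\qquad z\ge w.
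$$

The interval $(w,2w]$ is covered by at most $C\ell_n$ sets $z+\Delta$ with $z\in[w,2w]$. For these $z$, (9) gives $f(z)\le f(x_n)e^{o(H_n)}$. A walk with step distribution $\mu$ surely visits $(w,2w]$ within $k=\lfloor w/u\rfloor+1\le2w/u$ steps. Since $H_n\to\infty$, it follows that

$$
1\le\sum_{j\le k}\mu^{*j}((w,2w])\le e^{-H_n/2}(2C_0/p)^k.
$$

This proves (12).

For $u=h_n$ we have $p\ge1-n\overline F(w)\ge1/2$, so (12) bounds $\lambda_0h_n$. For $u>h_n$ we have $p=nF([u,w])$. Integration by parts then bounds $n\int_{(h_n,w]}e^{\lambda_0u}F(du)$ by $e^{\lambda_0h_n}+2C_0$. ∎

For each $n$, either $H_n\le x_n/(4c)=o(x_n/h_n)$ or $H_n\le8\eta C_1x_n/h_n$. Since $\eta$ is arbitrary, (A) and (B) imply

$$
\max(H_n,0)=o(x_n/h_n). \tag{13}
$$

## 5. Necessity of (A) and (B)

In this section, $\{x_n\}$ is admissible. The two lemmas below, together with Lemma 3.1, complete the proof of Theorem 2.2(i).

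For $\epsilon\in(0,1)$, choose $q=q_n(\epsilon)$ with $\mathsf P\{|S_{n-1}|>q\}\le\epsilon\le\mathsf P\{|S_{n-1}|\ge q\}$. When $f$ is eventually nonincreasing, (A) follows once we know that

$$
\sup_{x\ge x_n}f(x)/f(x+q_n(\epsilon))\to1\qquad\text{for every }\epsilon. \tag{14}
$$

Indeed, we can then take $c_n=K_nq_n(1/K_n)$ with $K_n\to\infty$ slowly enough.

**Lemma 5.1.** *If $f$ is eventually nonincreasing, or if (2) holds, then every admissible big-jump sequence satisfies (A).*

*Proof.* By Lemma 3.1, $f(x-S_{n-1})/f(x)\to1$ in probability, uniformly for $x\ge x_n$.

Suppose first that $f$ is eventually nonincreasing. For each $n$, one of the events $\{S_{n-1}\ge q\}$ and $\{S_{n-1}\le-q\}$ has probability at least $\epsilon/2$. Since $\mathsf P\{\Gamma_{n-1}\}\to1$, monotonicity shows that $f(x-q)/f(x)$ in the first case, and $f(x+q)/f(x)$ in the second, is uniformly close to 1. Either way (14) holds.

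Suppose next that (2) holds and (A) fails. Then, along a subsequence, there are $x\ge x_n$ and $x'\in[x,x+a_n]$ with $|\log f(x')-\log f(x)|\ge\delta>0$. Far out, $\log f$ oscillates by $o(1)$ on unit intervals. So for any fixed $J$ there are $z_1,\dots,z_J\in[x,x']$ at which the values of $\log f$ differ pairwise by at least $\delta/(2J)$.

Choose $K$ with $\mathsf P\{|S_{n-1}|\le Ka_n\}\ge3/4$. For each $i$, with probability at least $1/2$, the point $z_i-S_{n-1}$ lies in $[x-Ka_n,x+(K+1)a_n]$ and satisfies

$$
|\log f(z_i-S_{n-1})-\log f(z_i)|\le\delta/(8J).
$$

By Lemma 3.3 and (7), $S_{n-1}$ gives mass at most $C/a_n$ to any unit interval. The points just described therefore meet at least $a_n/(2C)$ intervals $[k,k+1)$, $k\in\mathbb Z$. No such interval serves two values of $i$. Thus $Ja_n/(2C)\le(2K+1)a_n+2$, which is false for large $J$. ∎

**Lemma 5.2.** *An admissible big-jump sequence that satisfies (A) also satisfies (B).*

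*Proof.* Take $c$ from (9) with $\eta=1/32$, and let $x\ge x_n$. Then $r_x(u)>2$ forces $|u|>c$.

For $i\ne j$, let $E_{ij}$ be the event that $S_n\in x+\Delta$, $|\xi_i|>c$, $\xi_j>c$, and the other steps form a vector in $\Gamma_{n-2}$. An outcome lies in at most two of these events, and $Y_n\notin\Gamma_{n-1}$ on each of them. By Lemma 3.1, $n(n-1)\mathsf P\{E_{12}\}=o(nf(x))$ uniformly.

On the other hand, (9) shows that for $|s|\le c$ and all $u$,

$$
\mathsf P\{\xi\in x-u-s+\Delta,\ \xi>c\}\ge\tfrac12f_{x/2}(x-u).
$$

Hence $\mathsf P\{E_{12}\}\ge\frac12\mathsf P\{\Gamma_{n-2}\}\tau(x)f(x)$, and (B) follows. ∎

*Proof of Proposition 2.1.* It suffices to prove (14), since (A), (9) and Lemma 3.1 then give the result.

The function $g(z)=f(\max(z,x_n))$ is nonincreasing on $\mathbb R$. By (1) and (8),

$$
\mathsf E\{g(x-S_{n-1});\ \Gamma_{n-1}\}\le(1+\epsilon_n)g(x)
$$

for $x\ge x_n$. For $x<x_n$ the same bound is trivial. Put $W_i=S_{i(n-1)}$, and call a block of $n-1$ steps good if it lies in $\Gamma_{n-1}$. Then

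$$
(1+\epsilon_n)^{-i}g(x-W_i)\,\mathbf 1\{\text{the first }i\text{ blocks are good}\}
$$

is a supermartingale in $i$. Fix $\rho>0$ such that $\mathsf P\{W_i\ge0\}\ge\rho$ for all $i\ge1$ and all large $n$.

We first find $k=k(n)\le k_0$ with $\mathsf P\{W_k\ge q\}\ge\kappa$, where $k_0$ and $\kappa$ depend only on $\epsilon$ and $\rho$. If $\mathsf P\{W_1\ge q\}\ge\epsilon/2$, take $k=1$. Otherwise $\mathsf P\{W_1\le-q\}\ge\epsilon/2$, and we take the least $k\ge1$ with $(1-\epsilon/2)^{k+1}\le\rho/2$. With probability at least $\rho/2$, we then have $W_{k+1}\ge0$ while one of its $k+1$ blocks has sum at most $-q$. Deleting that block shows that $(k+1)\mathsf P\{W_k\ge q\}\ge\rho/2$.

Let $\sigma=\min\{j\ge1:W_{jk}\ge0\}$. The Sparre Andersen identity [6, Section XII.7] gives, for $0<s<1$,

$$
1-\mathsf Es^\sigma=\exp\Big\{-\sum_{j\ge1}\frac{s^j}j\mathsf P\{W_{jk}\ge0\}\Big\}\le(1-s)^\rho.
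$$

With $s=1-1/K$, we get $\mathsf P\{\sigma>K\}\le2K^{-\rho}$. Stop the supermartingale at time $k\min(\sigma,K)$. The first $k_0K$ blocks are good with probability $1-o(1)$, so uniformly in $x$,

$$
(1+o(1))g(x)\ge(1-2K^{-\rho}-o(1))g(x)+(\kappa-o(1))[g(x-q)-g(x)].
$$

Letting $n\to\infty$ and then $K\to\infty$ gives (14). ∎

## 6. On small steps: proofs of Theorems 2.1 and 2.2(ii)

By Section 5 and Lemma 3.2, we may assume (A) and (B). We keep the notation of Section 4, and we pass freely to subsequences. From (9),

$$
nf(x)\ge\ell_n^{-1}\exp\{-H_n-\epsilon_n(1+(x-x_n)/c)\},\qquad x\ge x_n. \tag{15}
$$

Under (2), our choice of $c$ also gives $x_n/a_n\le(x_n/c)^2$.

### 6.1. A cheap big jump

Suppose that $H_n\le x_n/(4c)$. By (6), both (C) and (C′) hold. We show that (S) holds as well.

Let $\tilde{\mathsf P}$ correspond to the step law proportional to $\exp\{u\mathbf 1\{u\le c\}/c\}F(du)$. By (5),

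$$
\mathsf P\{S_n\in x+\Delta,\ U\le w\}\le2e^{-(x-w)/c}\,\tilde{\mathsf P}\{S_n\in x+\Delta\}.
$$

For $T=\infty$, we bound the last factor by 1. For $T<\infty$, under (2), Lemma 3.3 with $y=a_n$ bounds it by $C/a_n\le C(x_n/c)^2/x_n$. In both cases, (15) shows that the ratio to $nf(x)$ is at most $C(x_n/c)^2e^{-x/(2c)}$. This tends to zero uniformly for $x\ge x_n$.

### 6.2. An expensive big jump

From now on, $H_n>x_n/(4c)$, and $\lambda_0$ is as in Lemma 4.2. Let $1/c\le\lambda\le\lambda_0$. Since $\lambda\le C_1/h_n\to0$, dominated convergence gives $\psi_n(\lambda)\to0$ uniformly in this range.

Let $\mathsf P_\lambda$ and $\tilde{\mathsf P}_\lambda$ correspond to the step laws proportional to $e^{\lambda u}F(du)$ on $(-\infty,h_n]$ and on $(-\infty,w]$, respectively. By Lemma 4.2, their normalizing constants differ by at most $C_1/n$. Therefore

$$
\mathsf P\{S_n\in x+\Delta,\ M_n\le w\}\le Ce^{n\psi_n(\lambda)-\lambda x}\,\tilde{\mathsf E}_\lambda\{e^{-\lambda(S_n-x)};\ S_n\in x+\Delta\}. \tag{16}
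$$

The step law under $\tilde{\mathsf P}_\lambda$ dominates $F/6$ on $[-1/\lambda,1/\lambda]$.

**Lemma 6.1.** *Let (2) hold, and put $N(\lambda)=nQ(1/\lambda)$ and $D(\lambda)=\lambda n\psi_n'(\lambda)-n\psi_n(\lambda)$. For $0<\lambda\le C_1/h_n$,*

$$
n|\psi_n(\lambda)|+\lambda n|\psi_n'(\lambda)|+\lambda^2n\psi_n''(\lambda)+n\mathsf E_\lambda|\lambda\xi|^3\le C(N(\lambda)+1),
$$

$$
\min\{\lambda^2n\psi_n''(\lambda),\,D(\lambda)\}\ge\kappa N(\lambda)-C.
$$

*The constants depend only on $F$ and $L$.*

*Proof.* For $v\le C_1$, each of

$$
|e^v-1-v\mathbf 1\{|v|\le1\}|,\quad|ve^v-v\mathbf 1\{|v|\le1\}|,\quad v^2e^v,\quad|v|^3e^v
$$

is at most $C\min(v^2,1)$. Put $v=\lambda\xi$. By (2) and $\overline F(h_n)\le1/n$,

$$
|\mathsf E\{v;\ |v|\le1,\ \xi\le h_n\}|\le CQ(1/\lambda)+1/n,\qquad \mathsf E\{v^2e^v;\ \xi\le h_n\}\ge\kappa Q(1/\lambda)-1/n.
$$

Since $Q(1/\lambda)\to0$ uniformly, these estimates give all claims except the one on $D$. For that one, note that $D\ge0$ by convexity and $\psi_n(0)\le0$. Now integrate $D'(s)=sn\psi_n''(s)$ over $[\lambda/2,\lambda]$, where $N(s)\ge N(\lambda)/4$. ∎

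*Proof of Theorem 2.1.* We must show that (S) and (C) are equivalent. In view of Section 6.1, two cases remain.

*Case 1: $n\psi_n'(\lambda_0)<x_n$.* Put $R=\lambda_0x_n-n\psi_n(\lambda_0)$, so that $R\ge D(\lambda_0)$. Lemma 6.1 gives $n\psi_n(\lambda_0)\le C(R+1)$, and hence

$$
H_n/(8\eta)=\lambda_0x_n\le C(R+1).
$$

Here $C$ does not depend on $\eta$. If $\eta$ was chosen small enough, then $\Lambda_n(x_n)\ge R\ge2H_n$, so (C) holds.

Apply (16) with $\lambda=\lambda_0$. The expectation is at most 1. If $T<\infty$, Lemma 3.3 with $y=\min(1/\lambda_0,a_n)$ bounds it by $C\max(\lambda_0,1/a_n)\le CH_n^2/x_n$. So the left-hand side of (16) is at most

$$
C\ell_n^{-1}H_n^2\exp\{-2H_n-(x-x_n)/c\}.
$$

By (15), (S) holds too.

*Case 2: $n\psi_n'(\lambda_0)\ge x_n$.* By (6), there is $\lambda\in[1/c,\lambda_0]$ with $n\psi_n'(\lambda)=x_n$. Write $N=N(\lambda)$ and $\Lambda=\Lambda_n(x_n)=D(\lambda)$. Lemma 6.1 gives $x_n/c\le\lambda x_n\le C(N+1)$. Thus $N\to\infty$, $1/\lambda\le a_n$ and $\Lambda\asymp N$. By (6), $\Lambda\le\lambda x_n+\lambda c+2$, so that

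$$
\Lambda\asymp N\asymp\lambda x_n.
$$

Apply Lemma 3.3 with $y=1/\lambda$. If $T=\infty$, summing over intervals of length $1/\lambda$ bounds the expectation in (16) by $CN^{-1/2}$. If $T<\infty$, it is at most $C\lambda N^{-1/2}\asymp\Lambda^{1/2}/x_n$. Therefore

$$
\mathsf P\{S_n\in x+\Delta,\ M_n\le w\}\le C\ell_n^{-1}\Lambda^{\mp1/2}e^{-\Lambda}e^{-(x-x_n)/c},\qquad x\ge x_n,
$$

with the upper sign for $T=\infty$. In view of (15), (C) implies (S).

For the converse, note that under $\mathsf P_\lambda$ the sum $S_n$ has mean $x_n$ and variance of order $N/\lambda^2$. By Lemma 6.1, the error in the Berry–Esseen theorem is $O(N^{-1/2})$. So for a large constant $K$, the interval $I=(x_n,x_n+K/\lambda]$ satisfies $\mathsf P_\lambda\{S_n\in I\}\ge N^{-1/2}$. Undoing the change of measure gives

$$
\mathsf P\{S_n\in I,\ M_n\le h_n\}\ge e^{-K-\Lambda}N^{-1/2}.
$$

If $T=\infty$, (S) shows that the left-hand side is $o(e^{-H_n})$. If $T<\infty$, cover $I$ by $O(1/\lambda)$ sets $x+\Delta$ with $x_n\le x\le x_n+Kc$. Then (S) and (9) show that it is $o(e^{-H_n}/(\lambda x_n))$. In both cases (C) follows. ∎

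*Proof of Theorem 2.2(ii).* By Section 6.1, we may again assume $H_n>x_n/(4c)$. Fix $\delta\in(0,1)$ and take $\eta\le\delta/32$. Put $y=(1+2\delta)x_n$, and let $\lambda$ maximize $\lambda y-n\psi_n(\lambda)$ over $[0,\lambda_0]$. By (6), $\lambda\ge1/c$. Consider the inequality

$$
\lambda(1+3\delta)x_n-n\psi_n(\lambda)\ge H_n. \tag{17}
$$

If $\lambda=\lambda_0$, then $\lambda y-n\psi_n(\lambda)\ge-n\psi_n(0)\ge0$ and $\delta\lambda_0x_n\ge H_n$, so (17) holds. Otherwise $n\psi_n'(\lambda)=y$ and $\lambda y-n\psi_n(\lambda)=\Lambda_n(y)$.

Suppose that (C′) holds. Then (17) holds in both cases. For $x\ge(1+4\delta)x_n$, (16) gives

$$
\mathsf P\{S_n>x,\ M_n\le w\}\le C\exp\{-H_n-(x-x_n)/(4c)\}.
$$

By (15), this is $o(n\overline F(x))$ uniformly. So $\{(1+4\delta)x_n\}$ is a big-jump sequence, by Proposition 4.1 and Lemma 3.1.

Conversely, suppose that $\{(1+\delta)x_n\}$ is a big-jump sequence. We prove (17), which implies $\Lambda_n((1+3\delta)x_n)\ge H_n$. We may assume $\lambda<\lambda_0$. Under $\mathsf P_\lambda$, the sum $S_n$ has mean $y$ and variance at most

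$$
Cn\mathsf E\min(\xi^2,\lambda^{-2})\le Cc^2nQ(c)=o(x_n^2).
$$

By Chebyshev's inequality,

$$
\mathsf P\{S_n>(1+\delta)x_n,\ M_n\le h_n\}\ge\tfrac12\exp\{n\psi_n(\lambda)-\lambda(1+3\delta)x_n\}.
$$

The left-hand side is $o(e^{-H_n})$ by Lemma 3.1, and (17) follows. ∎

## 7. Corollaries and examples

### 7.1. Proofs of the corollaries

*Proof of Corollary 2.1.* The sequence is admissible with $L=4$, condition (2) holds, and $a_n\sim\sqrt n$. By Theorem 2.1, it remains to examine (C) under (A) and (B).

Apply (A) at the indices $m=\lceil n/2^j\rceil$. Since $t_n$ is monotone, $\log f$ changes by $o(t_n)$ between consecutive levels $x_m$ as $m\to\infty$, and there are $O(\log n)$ levels. Hence

$$
H_n\le-\log f(x_n)=o(t_n\log n). \tag{18}
$$

For $0\le\lambda\le1/h_n$, a Taylor expansion and $\overline F(h_n)\le1/n$ give

$$
n\psi_n(\lambda)=\tfrac12n\lambda^2+O\big(1+n\mathsf E\min(|\lambda\xi|^2,|\lambda\xi|^3)\big).
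$$

The error is $O(1)+o(n\lambda^2)$. Under the assumption of (iii), with $\beta\le1$, it is $O(1+n\lambda^{2+\beta})$.

Suppose first that $x_nh_n/n\ge\epsilon$ along a subsequence, with $0<\epsilon\le1$. Taking $\lambda=\epsilon/(2h_n)$ shows that both $\Lambda_n(x_n)$ and $t_n^2$ are at least $\kappa x_n/h_n$. By (13), condition (C) holds, as does the condition in (iii), and $\limsup H_n/t_n^2\le0$.

Suppose next that $x_nh_n/n\to0$. By concavity, the supremum defining $\Lambda_n(x_n)$ is attained in $[0,3x_n/n]$, so $\Lambda_n(x_n)\sim t_n^2/2$. This proves (ii), and (i) follows from (ii) and (18). For (iii), if $t_n\le\log n$, then $\Lambda_n(x_n)=t_n^2/2+O(1)$, and (C) is the stated condition. If $t_n>\log n$, both conditions hold by (18). ∎

*Proof of Corollary 2.2.* For $x_n=an$, (B) says that $x\tau(x)\to0$. Since $\mathsf E\xi=0$,

$$
n\psi_n(1/h_n)\le n\mathsf E\min(\xi^2/h_n^2,|\xi|/h_n)=o(n/h_n).
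$$

Thus $\Lambda_n(an)\ge(a-o(1))n/h_n$ for every $a>0$. By (13), conditions (C) and (C′) follow from (A) and (B). Now apply Theorem 2.1 or Theorem 2.2, recalling that (A) and (B) do not depend on $a$. ∎

### 7.2. Examples

If $r_x(u)$ is bounded uniformly in $u$ and large $x$, then (A) implies (B), because $\tau(x)\le C\overline G(c)$ for $x\ge x_n$. For instance, if $T=\infty$ and $\overline F$ is intermediate regularly varying, both conditions hold for every admissible sequence. Under (2), condition (C) then decides alone.

In the following examples, $T=\infty$, $\mathsf E\xi=0$ and $\mathsf E\xi^2=1$. For large $x$, we start from $\overline F(x)=x^{-3}$ and modify it near each of the points $b=2^{10^j}$. A *drop to $p$ on $[u,v]$* means that $\log\overline F$ decreases linearly on $[u,v]$ to the value $\log p$. After that, $\overline F$ stays constant until it meets $x^{-3}$ or the next drop begins.

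**Example 7.1** (the two-jump condition can be the decisive one). Insert a drop to $b^{-5}$ on $[b,1.5b]$. The hazard rate is $O(x^{-1}\log x)$, so $r_x(u)>2$ forces $u\ge\kappa x/\log x$. Since $r_x\le Cx^2$, we get $\tau(x)\le Cx^{-1}\log^3x$. On the other hand, $\tau(1.5b)\ge b^2\overline F(b/2)=8/b$.

For $x_n=n^\gamma$, condition (A) and the Gaussian condition of Corollary 2.1(iii) hold whenever $\gamma>1/2$. Nevertheless, (1) holds if and only if $\gamma>1$.

**Example 7.2** (comparison with [4]). Add to Example 7.1 a drop to $b^{-6}/2$ on $[b^2,b^2+b]$. Near this drop, the hazard rate is $O(x^{-1/2})$ and $r_x$ is bounded, so $\tau(x)=O(x^{-3/2})$ there. Again, (1) holds for $x_n=n^\gamma$ if and only if $\gamma>1$.

Now take $n=b$. Since $n\overline F(b/2)\overline F(b)=8\overline F(1.5b)$, any truncation sequence in the sense of [4] must be at least $b/2$. Theorem 2.1 of [4] then requires insensitivity to shifts of order $b$, which fails at $x=b^2+b$. Any boundary obtained from that theorem therefore exceeds $n^2$ infinitely often.

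**Example 7.3** (the growth requirement cannot be dropped). This time, insert a drop to $b^{-11/2}$ on $[b,1.1b]$ and a drop to $b^{-29/4}$ on $[2.5b,2.6b]$. Put $x_n=2.4b$ for $(2.4b)^{1/3}\le n\le b$, and $x_n=n^3$ otherwise. This is a nondecreasing outer scale with $n\le x_n\le n^3$.

As in Example 7.1, (A) holds and $\tau(x)\le x^{-1/2+o(1)}$. For $2.4b\le x\le5.2b$ we have $r_x\le b^{7/4}$, and beyond $5.2b$ it is bounded until the next group of drops. Hence $\sup_{x\ge2.4b}\tau(x)\le b^{-5/4+o(1)}$, and (B) holds. Condition (C) holds because $\Lambda_n(x_n)\ge\kappa n^{2/3}$ and $H_n=O(\log n)$.

However, for $n=b$, three steps exceeding $0.9b$ give

$$
\mathsf P\{S_n>2.6b\}\ge\kappa n^3\overline F(0.9b)^3\ge\kappa b^{-6},
$$

whereas $n\overline F(2.6b)=b^{-25/4}$. So (1) fails.
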